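\documentclass{ws-ijmpcs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{CLOSED-FORM FLAVOR SEPARATION OF UNPOLARIZED TMDS \\ FROM RATIOS OF CROSS SECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The flavor dependence of unpolarized transverse-momentum-dependent distribution and fragmentation functions is extracted at present through fits that assume a functional form and a set of collinear distributions. We solve for it in closed form, at leading power and to all orders in the strong coupling. For three flavors, semi-inclusive pion production off protons and deuterons fixes the ratios among the $u$, $d$, $\bar u$, $\bar d$ and $s+\bar s$ distributions, and among the pion fragmentation functions, up to exactly three numbers at each transverse distance. Three ratios of like-sign to unlike-sign pion pairs in $e^+e^-$ annihilation remove this ambiguity. Generically, so do three Drell--Yan ratios, if the square of the strange asymmetry is neglected. The solution needs no parametrization, no collinear input and no Collins--Soper kernel. With kaons it extends to all six light quarks and antiquarks. The results are analytic, and no data are analyzed.
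\end{abstract}

\ccode{PACS numbers: 13.60.-r, 13.66.Bc, 13.87.Fh, 14.20.Dh}

\section{Introduction}

Signori, Bacchetta and Radici\cite{SBR} fitted pion multiplicities in semi-inclusive deep-inelastic scattering (SIDIS) with Gaussian transverse-momentum-dependent distribution and fragmentation functions (TMDs), at leading order. They found unfavored fragmentation to be wider than favored fragmentation and, less clearly, valence quarks to be wider than sea quarks. The central values of the second comparison reverse when kaons are included\cite{SBRS}, and an analysis at lower energy had found the opposite of the first\cite{HallC}.

The most advanced flavor-dependent extractions are now global fits of SIDIS and Drell--Yan data at N$^3$LL\cite{MAP24} and N$^4$LL\cite{ART25} accuracy. They multiply collinear distributions by parametrized functions for $u$, $d$, $\bar u$, $\bar d$ and a common remaining sea. The flavor dependence obtained in this way is entangled with the choice of collinear set\cite{Bury}. Recent neural-network fits relax the functional form but use one nonperturbative factor for all flavors\cite{Cerutti,FK}, and a pixel-based method\cite{pixel} addresses the inversion of the Bessel transform. A recent review regards model assumptions as unavoidable in the extraction of individual TMDs\cite{review}.

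We show that flavor separation requires no model. We find the exact ambiguity left by pion SIDIS (Sec.~\ref{s:sidis}). Our main result, Eq.~\eqref{e:main}, removes it with the smallest possible number of $e^+e^-$ measurements. Sections~\ref{s:dy} and \ref{s:kaons} give a Drell--Yan alternative and the separation of $s$ from $\bar s$.

Several ingredients are known. Bessel weighting, and the cancellation of soft factors in ratios, come from Ref.~\refcite{BGMP}. Charge and target differences are standard in collinear SIDIS\cite{Frankfurt,LMS,CL} and Drell--Yan\cite{ES}, as are like-sign and unlike-sign pairs in $e^+e^-$ annihilation\cite{Belle}. The closest precedent is Ref.~\refcite{KLC}. It solves for the three collinear pion fragmentation functions at leading order, taking the parton distributions and the singlet fragmentation function from fits. Here both the distributions and the fragmentation functions are unknown.

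\section{Unpolarized cross sections and flavor ratios}

\subsection{Cross sections in position space}

We consider three reactions mediated by one photon,
\begin{equation}
\ell+N\to\ell'+h+X,\qquad e^+e^-\to h_1+h_2+X,\qquad p+N\to\ell^+\ell^-+X ,
\end{equation}
where $h_1$ and $h_2$ are nearly back to back. Let $Q$ be the hard scale and $\bm q_T$ the transverse momentum of the photon relative to the two hadrons. In SIDIS, $q_T=P_{hT}/z$. For each azimuthally integrated spectrum $X$ we define
\begin{equation}
\tilde X(b)=\int d^2\bm q_T\,J_0(bq_T)\,X(q_T).
\label{e:bessel}
\end{equation}

We use the TMD factorization theorems\cite{Collins,EIS} in the following form. At leading power and to all orders in $\alpha_s$, the three transformed spectra are
\begin{align}
\tilde F_N^h(x,z)&={\cal K}\sum_a H_a\,f^{a/N}(x)\,D^{a\to h}(z),
\label{e:F}\\
\tilde E^{h_1h_2}(z_1,z_2)&={\cal K}'\sum_a H'_a\,D^{a\to h_1}(z_1)\,D^{\bar a\to h_2}(z_2),
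\label{e:E}\\
\tilde Y_N(x_1,x_2)&={\cal K}''\sum_a H''_a\,f^{a/p}(x_1)\,f^{\bar a/N}(x_2).
\label{e:Y}
\end{align}
The sums run over quarks and antiquarks, and the argument $b$ is understood. The position-space TMDs $f$ and $D$ are real and process independent. They evolve by a multiplicative factor common to all flavors. We take them at a reference scale and absorb evolution and kinematic factors into ${\cal K}$, ${\cal K}'$, ${\cal K}''$. As in the global fits, these statements are also used at nonperturbative $b$.

The hard factors are positive and equal for $a$ and $\bar a$. For a quark of charge $e_q$ each has the form $|e_qC+C_S\sum_{q'}e_{q'}|^2$. The second term describes a photon attached to a closed quark loop and starts at order $\alpha_s^3$\cite{formfactor}. For three active flavors $\sum_{q'}e_{q'}=0$, so that
\begin{equation}
H_u:H_d:H_s=4:1:1
\label{e:411}
\end{equation}
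to all orders, and likewise for $H'$ and $H''$.

Equations~\eqref{e:F}--\eqref{e:Y} contain no gluon channel and no convolution in $x$ or $z$. This is why an algebraic solution, which in collinear factorization is limited to leading order, can hold here to all orders.

\subsection{Assumptions concerning flavor symmetry}

We assume isospin and charge-conjugation symmetry, so hadrons from weak decays must be excluded. The deuteron is treated as a proton plus a neutron.

Besides $u$ and $d$ we allow $n$ isoscalar flavors $j=s,c,\dots$. The pion fragmentation functions are
\begin{align}
D_{\rm fav}&=D^{u\to\pi^+}=D^{\bar d\to\pi^+},\qquad
D_{\rm unf}=D^{d\to\pi^+}=D^{\bar u\to\pi^+},\nonumber\\
D_j&=D^{j\to\pi^+}=D^{\bar\jmath\to\pi^+},
\end{align}
with $D^{a\to\pi^-}=D^{\bar a\to\pi^+}$. We do not relate $D_j$ to $D_{\rm unf}$, and we do not assume that any TMD is positive.

\subsection{Flavor-dependent TMDs of arbitrary shape}

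We write $q=f^{q/p}$, $q^+=q+\bar q$, $q_v=q-\bar q$, and
\begin{equation}
v=u_v+d_v,\quad D^\pm=D_{\rm fav}\pm D_{\rm unf},\quad
\eta=\frac{H_u-H_d}{H_u+H_d},\quad c_j=\frac{4H_j}{H_u+H_d}.
\end{equation}
The coefficients $c'_j$ are built in the same way from $H'$. For three flavors $\eta=3/5$ and $c_s=c'_s=4/5$ exactly. Otherwise $\eta=3/5+O(\alpha_s^3)$.

Wherever $v$ and $D^-$ do not vanish, the flavor structure accessible to pions is described by the following ratios:

\begin{center}
\begin{tabular}{ll}
Ratio & Meaning\\
\hline
$r(x)=(u_v-d_v)/v$ & isovector valence distribution\\
$t(x)=(u^+-d^+)/v$ & isovector quark plus antiquark distribution\\
$\sigma(x)=(u^++d^+)/v$ & isoscalar quark plus antiquark distribution\\
$\xi_j(x)=c_j\,j^+/(v\sqrt{c'_j})$ & strange and heavy distributions\\
$w(z)=D^+/D^-$ & up and down fragmentation\\
$\omega_j(z)=\sqrt{c'_j}\,D_j/D^-$ & strange and heavy fragmentation
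\end{tabular}
\end{center}

The individual light flavors are recovered from
\begin{align}
\frac{4u}{v}&=\sigma+t+1+r, & \frac{4\bar u}{v}&=\sigma+t-1-r,\nonumber\\
\frac{4d}{v}&=\sigma-t+1-r, & \frac{4\bar d}{v}&=\sigma-t-1+r, &
\frac{D_{\rm unf}}{D_{\rm fav}}&=\frac{w-1}{w+1}.
\label{e:flavors}
\end{align}
These quantities do not depend on the renormalization and rapidity scales.

For Gaussian TMDs, $f\propto e^{-\langle\bm k_\perp^2\rangle b^2/4}$ and $D\propto e^{-\langle\bm P_\perp^2\rangle b^2/(4z^2)}$. The width differences studied in Ref.~\refcite{SBR} are then
\begin{align}
\langle\bm k^2_{\perp,d_v}\rangle-\langle\bm k^2_{\perp,u_v}\rangle
&=-4\,\frac{\partial}{\partial b^2}\ln\frac{1-r}{1+r},\nonumber\\
\langle\bm k^2_{\perp,\bar u}\rangle-\langle\bm k^2_{\perp,u_v}\rangle
&=-4\,\frac{\partial}{\partial b^2}\ln\frac{\sigma+t-1-r}{1+r},\nonumber\\
\langle\bm P^2_{\perp,\rm unf}\rangle-\langle\bm P^2_{\perp,\rm fav}\rangle
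&=-4z^2\,\frac{\partial}{\partial b^2}\ln\frac{w-1}{w+1}.
\label{e:widths}
\end{align}
For other shapes, the right-hand sides define scale-independent width differences at each $b$. They include the flavor dependence generated by perturbative radiation.

\section{Selection of observables}

We use only ratios of cross sections taken at the same kinematics, so that ${\cal K}$, ${\cal K}'$ and ${\cal K}''$ cancel. Let $\Sigma_N=\tilde F_N^{\pi^+}+\tilde F_N^{\pi^-}$ and $\Delta_N=\tilde F_N^{\pi^+}-\tilde F_N^{\pi^-}$. Equation~\eqref{e:F} gives
\begin{align}
\Delta_p&={\cal K}\,(H_uu_v-H_dd_v)\,D^-,\nonumber\\
\Sigma_p&={\cal K}\Big[(H_uu^++H_dd^+)\,D^++2\sum_jH_j\,j^+D_j\Big].
\end{align}
For the neutron, the $u$ and $d$ distributions are exchanged. Hence $\Delta_p+\Delta_n={\cal K}(H_u-H_d)vD^-$, and the three independent SIDIS ratios are
\begin{align}
R(x,z)&\equiv\eta\,\frac{\Delta_p-\Delta_n}{\Delta_p+\Delta_n}=r(x),
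\label{e:R}\\
A(x,z)&\equiv\frac{\Sigma_p-\Sigma_n}{\Delta_p+\Delta_n}=t(x)\,w(z),
\label{e:A}\\
B(x,z)&\equiv\eta\,\frac{\Sigma_p+\Sigma_n}{\Delta_p+\Delta_n}=\sigma(x)\,w(z)+\xi(x)\cdot\omega(z),
\label{e:B}
\end{align}
where the dot denotes a sum over $j$. Equations~\eqref{e:R} and \eqref{e:A} are position-space versions of known parton-model relations\cite{Frankfurt,LMS}.

For pion pairs, Eq.~\eqref{e:E} gives
\begin{align}
\tilde E^{\pi^+\pi^-}-\tilde E^{\pi^+\pi^+}&={\cal K}'(H'_u+H'_d)\,D^-(z_1)D^-(z_2),
\label{e:Ediff}\\
\tilde E^{\pi^+\pi^-}+\tilde E^{\pi^+\pi^+}&={\cal K}'\Big[(H'_u+H'_d)D^+(z_1)D^+(z_2)+4\sum_jH'_jD_j(z_1)D_j(z_2)\Big].\nonumber
\end{align}
The ratio of like-sign to unlike-sign pairs therefore measures
\begin{equation}
G(z_1,z_2)\equiv\frac{\tilde E^{\pi^+\pi^-}+\tilde E^{\pi^+\pi^+}}{\tilde E^{\pi^+\pi^-}-\tilde E^{\pi^+\pi^+}}
=w(z_1)w(z_2)+\omega(z_1)\cdot\omega(z_2).
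\label{e:G}
\end{equation}
The two experiments need not have the same $Q$.

\section{Inversion procedure}

Fix $b$ and choose reference values $z_1,\dots,z_m$. Let $W$ be the unknown $m\times(n+1)$ matrix whose $i$th row is $(w(z_i),\omega(z_i))$. Collect the measured ratios into vectors $\bm A(x)$, $\bm B(x)$ and a matrix $G$, with entries $A(x,z_i)$, $B(x,z_i)$ and $G(z_i,z_k)$. With $e=(1,0,\dots,0)^T$ and $\beta=(\sigma,\xi)^T$, Eqs.~\eqref{e:A}, \eqref{e:B} and \eqref{e:G} become
\begin{equation}
\bm A=t\,We,\qquad \bm B=W\beta,\qquad G=WW^T.
\label{e:system}
\end{equation}

Thus $e^+e^-$ annihilation measures a Gram matrix. We use it to define a product of SIDIS data vectors,
\begin{equation}
(\bm X,\bm X')=\bm X^TG^{-1}\bm X',
\end{equation}
where $G^{-1}$ means the Moore--Penrose inverse if $G$ is singular. The singular-value decomposition of $W$ shows that $\Pi=W^TG^{-1}W$ is the orthogonal projector onto $(\ker W)^\perp$. For any $\alpha,\alpha'\in\mathbb R^{n+1}$,
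\begin{equation}
(W\alpha,W\alpha')=\alpha^T\Pi\,\alpha'.
\label{e:isometry}
\end{equation}
If $G$ has rank $n+1$, then $\Pi=1$ and the unknown fragmentation functions drop out of the product.

\section{Results}

\subsection{Flavor dependence from SIDIS alone}
\label{s:sidis}

Fix $b$ and $Q$, and suppose that $R$, $A$, $B$ are known exactly on a grid in $x$ and $z$. Assume that on this grid $t$ is not identically zero, the $n$ functions $\xi_j$ are linearly independent, and so are the $n+1$ functions $w,\omega_j$.

{\em A second set of flavor ratios gives the same $R$, $A$, $B$ if and only if $r'=r$ and}
\begin{align}
t'&=\lambda t, & \sigma'&=\lambda(\sigma+\kappa\cdot\xi), & \xi'&=L\xi,\nonumber\\
w'&=w/\lambda, & \omega'&=(L^T)^{-1}(\omega-\kappa w),
\label{e:flat}
\end{align}
{\em where $\lambda\neq0$, $\kappa\in\mathbb R^n$ and the invertible matrix $L$ do not depend on $x$ or $z$.}

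Sufficiency follows by substitution. For necessity, Eq.~\eqref{e:R} gives $r'=r$. The identity $t'(x)w'(z)=t(x)w(z)\not\equiv0$ gives the constant $\lambda$. Now regard Eq.~\eqref{e:B} as an identity between functions of $z$ modulo multiples of $w$. It reads $\xi\cdot\omega=\xi'\cdot\omega'$, and the left-hand side has rank $n$. Both sides are then minimal factorizations of the same matrix. Hence $\xi'=L\xi$, and $L^T\omega'=\omega$ modulo $w$, for an invertible $L$. The last relation defines $\kappa$, and inserting it in Eq.~\eqref{e:B} gives $\sigma'$.

SIDIS therefore determines $d_v/u_v$ but leaves $1+n+n^2$ free functions of $b$. For three flavors there are exactly three, and by Eq.~\eqref{e:411} data at other values of $Q$ do not constrain them. They come in addition to the familiar flavor-blind trade between distribution and fragmentation widths\cite{SBR}, which cancels in all our ratios. They also differ from the null components of Ref.~\refcite{pixel}, which arise from a limited range in $q_T$.

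Collinear matching and positivity do not remove the ambiguity. Keep $v$ and $D^-$ fixed. Take $\lambda-1$, $\kappa$ and $L-1$ to be $\epsilon$ times smooth functions with compact support in $0<b<\infty$. The small-$b$ expansion is then unchanged. If the TMDs are smooth for $b>0$, they change by smooth functions of compact support. In momentum space the changes are bounded by $\epsilon\,C_p(1+k^2)^{-p}$ for every $p$. On a finite grid and at a given scale, TMDs bounded below by a positive power-law tail therefore stay positive for small $\epsilon$.

One of these directions is especially simple:
\begin{equation}
q_v\to g(b)\,q_v,\qquad D^-\to D^-/g(b),\qquad q^+,\ D^+,\ D_j\ \text{fixed}.
\label{e:g}
\end{equation}
It corresponds to $\lambda=1/g$, $L=1/g$, $\kappa=0$. In the parton model, set $g=1-\delta\,b^2/4+O(b^4)$ and expand $\bar q=(q^+-q_v)/2$ and $D_{\rm fav,unf}=(D^+\pm D^-)/2$ to order $b^2$. The collinear functions do not change, while the mean squared momenta shift by
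\begin{align}
\Delta\langle\bm k^2_{\perp,q_v}\rangle&=\delta, &
\Delta\langle\bm k^2_{\perp,\bar q}\rangle&=-\frac{q_v}{2\bar q}\,\delta,\nonumber\\
\Delta\langle\bm P^2_{\perp,\rm fav}\rangle&=-\frac{z^2D^-}{2D_{\rm fav}}\,\delta, &
\Delta\langle\bm P^2_{\perp,\rm unf}\rangle&=\frac{z^2D^-}{2D_{\rm unf}}\,\delta,
\end{align}
with the right-hand sides taken at $b=0$.

Starting from flavor-independent TMDs, $\delta>0$ gives equal $u_v$ and $d_v$ widths, a narrower sea, and unfavored fragmentation wider than favored. This is the qualitative pattern of Ref.~\refcite{SBR}, obtained with no change in any pion SIDIS cross section. It does not follow that the pattern is spurious. It does follow that a SIDIS fit fixes its position along this direction through prior assumptions, such as the Gaussian shape or the smallness of the sea at large $x$.

\subsection{Flavor dependence from SIDIS and $e^+e^-$ annihilation}
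\label{s:ee}

{\em Suppose that $G$ has rank $n+1$ and that $\bm A(x_0)\neq0$ for some $x_0$. Then the vector $\bm w$ with entries $w(z_i)$, and the distributions at every $x$, are}
\begin{equation}
\boxed{\;
\bm w=\pm\frac{\bm A(x_0)}{\sqrt{(\bm A(x_0),\bm A(x_0))}},\qquad
r=R,\qquad t=(\bm w,\bm A),\qquad \sigma=(\bm w,\bm B).\;}
\label{e:main}
\end{equation}
{\em At any other $z$, $w(z)=A(x_0,z)/t(x_0)$.}

Indeed $\bm w=We$ and $\Pi=1$. Equations~\eqref{e:system} and \eqref{e:isometry} then give $(\bm A,\bm A)=t^2$, $(\bm w,\bm A)=t$ and $(\bm w,\bm B)=e^T\beta=\sigma$.

The sign in Eq.~\eqref{e:main} exchanges quarks with antiquarks, which a photon cannot distinguish. It is fixed at small $b$ by $D_{\rm fav}>D_{\rm unf}>0$, and carried by continuity over any interval of $b$ on which the hypotheses hold. The other signs below are treated in the same way.

Equations~\eqref{e:flavors}, \eqref{e:widths} and \eqref{e:main} express all up and down flavor ratios, and their width differences, through measured quantities. Strange and charm quarks contribute to both experiments, but they are removed without any knowledge of their TMDs or hard factors. The hypotheses can be checked on the data.

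For three flavors, take $m=2$. The vector $\bm\omega$ with entries $\omega_s(z_i)$ and the strange distribution follow from Eqs.~\eqref{e:G} and \eqref{e:isometry}:
\begin{equation}
\bm\omega\,\bm\omega^T=G-\bm w\,\bm w^T,\qquad
\frac{s+\bar s}{v}=\frac{\sqrt5}{2}\,(\bm\omega,\bm B),\qquad
\frac{D_s}{D^-}=\frac{\sqrt5}{2}\,\omega_s .
\label{e:strange}
\end{equation}
The sign is fixed by $D_s>0$ at small $b$. At other values of $z$, Eq.~\eqref{e:B} gives $\omega_s$, using any $x$ with $s^+\neq0$.

Only three $e^+e^-$ numbers have been used: $G(z_1,z_1)$, $G(z_1,z_2)$ and $G(z_2,z_2)$. {\em No two additional measurements of any kind would suffice.} They would define a continuous map from the three parameters of Eq.~\eqref{e:flat} to $\mathbb R^2$, and such a map cannot be injective on an open set.

The TMDs themselves can be obtained if both cross sections are normalized and measured at a common $Q$. With $Q$ as the reference scale, ${\cal K}$ and ${\cal K}'$ are kinematic factors, and
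\begin{equation}
[D^-(z)]^2=\frac{(\tilde E^{\pi^+\pi^-}-\tilde E^{\pi^+\pi^+})(z,z)}{{\cal K}'(H'_u+H'_d)},\qquad
v=\frac{\Delta_p+\Delta_n}{{\cal K}(H_u-H_d)\,D^-}.
\label{e:absolute}
\end{equation}
For three flavors, this is the only step that needs the value of a perturbative coefficient.

When the rank condition fails, a bound remains. {\em For any choice of reference values,}
\begin{equation}
t^2\ge(\bm A,\bm A).
\label{e:bound}
\end{equation}
{\em If $G$ has rank at most $n$ and $\bm A\neq0$, every value of $t^2$ allowed by this bound occurs in a solution of Eq.~\eqref{e:system}.}

The bound follows from $(\bm A,\bm A)=t^2|\Pi e|^2$. Adding reference values shrinks $\ker W$ and can only improve it. For the second statement, take a unit vector $k\in\ker W$ and any $\lambda\ge|\Pi e|$. The vector
\begin{equation}
e'=\Pi e/\lambda+\sqrt{1-|\Pi e|^2/\lambda^2}\;k
\end{equation}
has unit length, so $e'=Oe$ for some orthogonal matrix $O$. Then $W'=WO$, $t'=\lambda t$ and $\beta'=O^T\beta$ solve Eq.~\eqref{e:system} with the same data. The rank condition is therefore necessary as well as sufficient for Eq.~\eqref{e:system} to determine $t^2$.

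Finally, we consider the propagation of errors for invertible $G$. Varying $t^2=\bm A^TG^{-1}\bm A$ gives
\begin{equation}
\frac{\delta t}{t}=\frac{\bm\gamma^T\delta\bm A}{t}-\frac12\,\bm\gamma^T\,\delta G\,\bm\gamma,\qquad \bm\gamma=G^{-1}\bm w .
\end{equation}
As an algebraic example, take three flavors with $D_s=D_{\rm unf}$, and $D_{\rm unf}/D_{\rm fav}=3/5$ and $1/5$ at the two reference values. Then
\begin{equation}
\bm w=\begin{pmatrix}4\\1.5\end{pmatrix},\qquad
G=\begin{pmatrix}17.8&6.3\\6.3&2.3\end{pmatrix},\qquad
\bm\gamma=\begin{pmatrix}-0.2\\1.2\end{pmatrix}.
\end{equation}
The logarithmic derivatives of $t$ with respect to $A_1$, $A_2$, $G_{11}$, $G_{12}$, $G_{22}$ are $-0.8$, $1.8$, $-0.356$, $1.512$, $-1.656$. Independent relative errors $\epsilon$ on these five inputs give a relative error of $3.0\,\epsilon$ on $t$.

\subsection{Flavor dependence from SIDIS and Drell--Yan}
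\label{s:dy}

According to Ref.~\refcite{EIC}, the Belle data on the transverse momentum of back-to-back hadron pairs are still unpublished. Drell--Yan production has been measured on both hydrogen and deuterium\cite{E866}, and it can supply the matrix $G^{-1}$ instead.

Take three flavors, write $\xi=\xi_s$ and $y=s_v/v$, and let the subscripts $1,2$ refer to $x_1,x_2$. Insert $q_1\bar q_2+\bar q_1q_2=(q_1^+q_2^+-q_{v1}q_{v2})/2$ in Eq.~\eqref{e:Y}. Up to a common factor,
\begin{align}
\tilde Y_{p,n}\propto{}&\sigma_2(\sigma_1+\eta t_1)+\xi_1\xi_2-1-\eta r_1-\tfrac45y_1y_2\nonumber\\
&\pm\big[t_2(t_1+\eta\sigma_1)-r_2(r_1+\eta)\big].
\label{e:Ypn}
\end{align}
Choose two reference values of $z$ for which $W$ is invertible. This is guaranteed if the measured vectors $\bm A(x)$, $\bm B(x)$ span $\mathbb R^2$. Set $M=(WW^T)^{-1}$ and ${\cal A}=(\tilde Y_p-\tilde Y_n)/(\tilde Y_p+\tilde Y_n)$. By Eq.~\eqref{e:isometry},
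\begin{equation}
\begin{split}
{\cal A}\,(\bm B_1+\eta\bm A_1)^TM\bm B_2&-(\bm A_1+\eta\bm B_1)^TM\bm A_2\\
&={\cal A}\,\big(1+\eta r_1+\tfrac45y_1y_2\big)-r_2(r_1+\eta).
\end{split}
\label{e:DY}
\end{equation}
The term $y_1y_2$ is quadratic in $s-\bar s$, and we neglect it in this subsection only. Equation~\eqref{e:DY} is then linear in the three entries of the symmetric matrix $M$, with measured coefficients.

{\em For generic TMDs, three pairs $(x_1,x_2)$ determine $M$. Equations~\eqref{e:main} and \eqref{e:strange} then hold with $G=M^{-1}$.}

To see this, change the unknown to $W^TMW$, which is an invertible linear substitution. The determinant of the $3\times3$ system becomes a rational function of $r,t,\sigma,\xi$ at six distinct values of $x$. It suffices to find one point where it is nonzero. For all three pairs take $(r_1,t_1,\sigma_1)=(0,0,1)$ and $(r_2,t_2,\sigma_2)=(1,0,2)$. Equation~\eqref{e:Ypn} gives ${\cal A}=-\eta/(1+\xi_1\xi_2)$, and the row of coefficients is ${\cal A}\,(2,\ 2\xi_1+\xi_2,\ \xi_1\xi_2)$. For $(\xi_1,\xi_2)=(0,0)$, $(0,1)$, $(1,1)$, the system is triangular with nonzero diagonal.

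If all three reactions are measured, $MG=1$ is a test of TMD universality with no free parameter.

\subsection{Extension to kaons}
\label{s:kaons}

The same method determines $s-\bar s$. Take three flavors and define
\begin{equation}
k_q=(D^{q\to K^+}-D^{\bar q\to K^+})/D^-,\qquad \Delta^K_N=\tilde F_N^{K^+}-\tilde F_N^{K^-}.
\end{equation}
No relation among the six $K^+$ fragmentation functions is assumed. Since $\Delta^K_p={\cal K}H_dD^-(4u_vk_u+d_vk_d+s_vk_s)$, we have, for $r\neq0$,
\begin{align}
I(z)&\equiv\frac3r\,\frac{\Delta_p^K-\Delta_n^K}{\Delta_p+\Delta_n}=4k_u-k_d,\nonumber\\
J(x,z)&\equiv\frac32\,\frac{\Delta_p^K+\Delta_n^K}{\Delta_p+\Delta_n}-\frac{3}{10}I=\frac45(k_u+k_d)+y\,k_s .
\label{e:IJ}
\end{align}
Let a prime on $k_q$ or $I$ denote the argument $z'$. Equations~\eqref{e:E} and \eqref{e:Ediff} give
\begin{align}
G_K(z,z')&\equiv5\,\frac{\tilde E^{K^+K^-}-\tilde E^{K^+K^+}}{\tilde E^{\pi^+\pi^-}-\tilde E^{\pi^+\pi^+}}-\frac{II'}{5}
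=4k_uk'_u+k_dk'_d+k_sk'_s-\frac{II'}5\nonumber\\
&=\frac45(k_u+k_d)(k'_u+k'_d)+k_sk'_s .
\end{align}
At two reference values of $z$, let $W_K$ have rows $(\sqrt{4/5}\,(k_u+k_d),\,k_s)$. Then $G_K=W_KW_K^T$ and $\bm J=W_K(\sqrt{4/5},\,y)^T$. If $G_K$ is invertible, Eq.~\eqref{e:isometry} yields
\begin{equation}
y(x)\,y(x')=\bm J(x)^TG_K^{-1}\bm J(x')-\frac45 .
\end{equation}
This gives $y$ up to an overall sign. If $y$ is not constant, Eq.~\eqref{e:IJ} at two values of $x$ gives $k_s$, then $k_u+k_d$, and with $I$ also $k_u$ and $k_d$. The sign is fixed by $k_s<0$ at small $b$.

The sums $D^{q\to K^+}+D^{\bar q\to K^+}\equiv h_qD^-$ enter $\tilde F_N^{K^+}+\tilde F_N^{K^-}$ linearly. Up to the factor $(\Delta_p+\Delta_n)/3$, the proton-neutron difference is $t(4h_u-h_d)$ and the sum is $\sigma(4h_u+h_d)+2h_ss^+/v$. All three $h_q$ follow, provided $t\not\equiv0$ and $s^+/(u^++d^+)$ varies with $x$. Together with Eq.~\eqref{e:absolute}, this determines the six quark and antiquark distributions and the nine pion and kaon fragmentation functions.

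\subsection{Finite momentum range and flavor-independent limit}

Factorization holds only for $q_T\ll Q$, so Eq.~\eqref{e:bessel} must be cut off\cite{BGMP,Aghasyan}. Let $\chi$ be a smooth radial function, equal to 1 near the origin and to 0 outside the unit disk. Define $\tilde X_\Lambda$ by inserting $\chi(q_T/\Lambda)$ in Eq.~\eqref{e:bessel}. A standard Fourier estimate controls the error.

Suppose that the leading-power transform $\tilde X$ is bounded, and has $p$ continuous derivatives on the disk of radius $b/2$ around $\bm b$. Let $S_p$ bound $|\tilde X|$ everywhere and $b^{|\alpha|}|\partial^\alpha\tilde X|$ on that disk for $|\alpha|\le p$. Then
\begin{equation}
|\tilde X_\Lambda(b)-\tilde X(b)|\le C_p\,S_p\,(\Lambda b)^{-p},
\label{e:window}
\end{equation}
where $C_p$ depends only on $p$ and $\chi$.

To derive this, write $\tilde X_\Lambda(\bm b)=\int d^2\bm\rho\,\phi(\bm\rho)\,\tilde X(\bm b-\bm\rho/\Lambda)$, where $\phi$ is the Fourier transform of $\chi$. The function $\phi$ decreases faster than any power. Because $\chi=1$ near the origin, $\phi$ has unit integral and all its higher moments vanish. The Taylor polynomial of $\tilde X$ of degree $p-1$ thus contributes exactly $\tilde X(\bm b)$. The remainder is at most a constant times $S_p(\rho/\Lambda b)^p$. For $\rho\le\Lambda b/2$ this is Taylor's theorem. For larger $\rho$ it holds separately for $\tilde X$ and for each Taylor term. Integration against $|\phi|$ gives Eq.~\eqref{e:window}.

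The cutoff cannot create a flavor dependence. Suppose that all flavors share one transverse shape, which may depend on $x$ for distributions and on $z$ for fragmentation functions. At given kinematics, all leading-power spectra are then multiples of one function of $q_T$. The ratios $R$, $A$, $B$, $G$ and ${\cal A}$ are independent of $b$ and $\Lambda$, and Eq.~\eqref{e:widths} gives zero for any cutoff.

\section{Conclusions}

At leading power, and with isospin symmetry, the flavor dependence of unpolarized TMDs is an explicit function of ratios of cross sections, to all orders in $\alpha_s$. For three flavors, pion SIDIS leaves exactly three free functions of $b$. They affect both the valence-sea and the favored-unfavored comparison. Three $e^+e^-$ ratios fix them, and three Drell--Yan ratios generically do so up to terms quadratic in $s-\bar s$.

Compared with the fits of Refs.~\refcite{MAP24} and \refcite{ART25}, the solution needs no functional form, no collinear set, no prescription at large $b$ and no model of the Collins--Soper kernel. It has no error from truncating the resummation. With kaons, it also separates $s$ from $\bar s$.

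We have not applied it to data, and we give no new numerical values for the widths. Power corrections, isospin breaking and nuclear effects lie outside the derivation. The range $1/b\ll\Lambda\ll Q$ is narrow at fixed-target SIDIS energies, so the natural application is at the Electron-Ion Collider together with Belle~II. The strange asymmetry enters quadratically and will be the hardest quantity to measure. The assumptions can be tested with the same data: $R$ must not depend on $z$ or $Q$, the matrix $A(x,z)$ must have rank at most one, and $G$ must be positive semidefinite with rank at most $n+1$.

\end{document}
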